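\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\Ga}{\Gamma}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Mob}{Mob}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Mapping class groups and sphere bundles]{Some actions of the
homeomorphism group of the circle and the realization of mapping class
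groups on sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Markovic, the mapping class group $\Ga_g$ of a closed
surface $S_g$ of large genus cannot be realized by homeomorphisms of $S_g$.
We first construct actions of the homeomorphism group of the circle on odd
dimensional spheres, and deduce that $\Ga_g$ can be realized on
$S_g\times S^n$ for every $g\geqslant2$ and every odd $n\geqslant3$. We then
use centralizers of elements of prime power order to show that, in large
genus, it cannot be realized on any bundle over $S_g$ whose fibre is a given
closed manifold of non-zero Euler characteristic. As an application, for
each $n\geqslant2$ we solve the realization problem for linear $S^n$-bundles
over surfaces of large genus: a realization exists if and only if $n$ is odd
and the bundle is trivial.
\end{abstract}

\maketitle

\section{Introduction}

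Let $S_g$ be a closed oriented surface of genus $g\geqslant2$, with base
point $*$ and fundamental group $\Pi$. We write $\Ga_g$ for its mapping
class group and $\Ga_g^1$ for the mapping class group of the pair $(S_g,*)$.
The Dehn--Nielsen--Baer theorem identifies these with subgroups of index two
in $\Out(\Pi)$ and $\Aut(\Pi)$, and they are related by the Birman exact
sequence
\begin{equation}\label{birman}
1\ra\Pi\ra\Ga_g^1\ra\Ga_g\ra1.
\end{equation}
Nielsen's realization problem asks which groups of mapping classes come from
groups of homeomorphisms. Kerckhoff \cite{Ke} proved that all finite
subgroups of $\Ga_g$ do. In large genus the whole group is realized neither
by diffeomorphisms, by Morita \cite{Mo}, nor by homeomorphisms, by Markovic
\cite{Ma}. A short proof of the latter for all $g\geqslant2$ was found by
Chen and Salter \cite{CS}. The survey \cite{MT} discusses the problem for
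general manifolds.

One may give the group more room by replacing the surface with a bundle over
it. Let $f:X\ra S_g$ be a fibre bundle whose fibre is a closed connected
manifold. A \emph{realization of $\Ga_g$ on $X$} is a homomorphism
$\rho:\Ga_g\ra\Homeo(X)$ such that
\[
f\circ\rho([h])\ \text{ is homotopic to }\ h\circ f
\]
for every orientation preserving homeomorphism $h$ of $S_g$. The maps
$\rho([h])$ are not required to send fibres to fibres. If the fibre is
simply connected, then $\pi_1(X)=\Pi$, and a realization is just a splitting
over $\Ga_g$ of the natural homomorphism
\[
\Homeo(X)\ra\Out(\pi_1(X)).
\]

A construction of Cheeger and Gromov, which uses triples of points on the
circle at infinity, realizes $\Ga_g$ on the unit tangent bundle (see
\cite{G,So}). Al Beaini, Chen and Tshishiku \cite{ACT} asked for which
circle bundles a realization exists. The Euler number has to be a multiple
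of $2g-2$ by \cite{CT}, and many multiples are excluded in \cite{ACT}. In
particular there is no realization on $S_g\times S^1$ for infinitely many
$g$. To our knowledge the same question has not been decided in the
literature for spheres of any higher dimension.

Here we answer it for every sphere of dimension $n\geqslant2$, when the
genus is large. Contrary to what the results on $S_g$ and $S_g\times S^1$
suggest, Theorem~\ref{action} and Corollary~\ref{product} show that
\emph{$\Ga_g$ is realized on $S_g\times S^n$ for all $g\geqslant2$ and all
odd $n\geqslant3$}. In the other direction, we prove a fixed point theorem
for $\Ga_g^1$ in Theorem~\ref{fixed}, and deduce in Theorem~\ref{euler} that
fibres of non-zero Euler characteristic admit no realization in large genus.
The two results together give the classification in Theorem~\ref{main}:
\emph{for $n\geqslant2$ and $g$ large in terms of $n$, a linear $S^n$-bundle
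over $S_g$ admits a realization if and only if $n$ is odd and the bundle is
trivial}. For odd $n$ it suffices that $g\geqslant6$. For even $n$ our bound
is exponential in $n$, and we do not decide the smaller genera.

Section 2 collects the facts on mapping class groups that we need. In
Section 3 we construct the actions on spheres and the realizations. Section
4 treats centralizers of elements of prime power order and their actions on
fixed sets. Section 5 contains the non-existence theorems and the
classification.

\section{Mapping class groups and their realizations}

In this section we recall some standard results, and restate the problem in
terms of the group $\Ga_g^1$. A general reference is \cite{FM}.

Let $\D$ be the open unit disc with its hyperbolic metric, and let $\Mob$ be
its group of orientation preserving isometries. We regard $\Mob$ as a
subgroup of $\Homeo^+(S^1)$, where $S^1=\partial\D$. Fix a hyperbolic
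structure $S_g=\Pi\backslash\D$ with $\Pi\leqslant\Mob$. Every
$\phi\in\Ga_g^1\leqslant\Aut(\Pi)$ is induced by a lift $h_\phi:\D\ra\D$ of
a homeomorphism of $S_g$, in the sense that
$h_\phi\gamma=\phi(\gamma)h_\phi$ for all $\gamma\in\Pi$.

\begin{thm}[Nielsen; see \cite{FM}]\label{nielsen}
The map $h_\phi$ extends to a homeomorphism of $\overline\D$, whose
restriction $\partial\phi$ to $S^1$ depends only on $\phi$. The map
$\phi\mapsto\partial\phi$ is an injective homomorphism
$\Ga_g^1\ra\Homeo^+(S^1)$ which extends the inclusion of $\Pi$.
\end{thm}

Let $\Ga_{h,1}$ be the mapping class group, relative to the boundary, of a
compact surface of genus $h$ with one boundary component. It is a central
extension of $\Ga_h^1$ by $\Z$, and the Euler class of this extension takes
the value $\pm(2h-2)$ on the fundamental class of the subgroup $\pi_1(S_h)$.

\begin{thm}\label{known}
\begin{itemize}
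\item[(1)] For $h\geqslant3$ the group $\Ga_{h,1}$ is perfect
{\rm(see \cite{Ko1})}.
\item[(2)] For $h\geqslant3$ every complex representation of $\Ga_{h,1}$ of
dimension less than $2h$ is trivial {\rm(\cite{FH,Ko2})}.
\item[(3)] For $h\geqslant6$ the natural map
$H_2(\Ga_{h,1},\Z)\ra H_2(\Ga_h,\Z)$ is an isomorphism {\rm(\cite{H})}.
\end{itemize}
\end{thm}

Statements (1) and (2) pass to the quotient $\Ga_h^1$.

Given a bundle $f:X\ra S_g$ with closed connected fibre $N$, we denote by
$\tilde f:Y\ra\D$ its pull-back to $\D$. Thus $Y\cong\D\times N$, and $\Pi$
acts freely on $Y$ with quotient $X$.

\begin{prop}\label{lift}
There is a realization of $\Ga_g$ on $X$ if and only if the action of $\Pi$
on $Y$ extends to an action of $\Ga_g^1$ by homeomorphisms.
\end{prop}

\begin{proof}
By (\ref{birman}), such an extension descends to an action of $\Ga_g$ on
$X$. The maps $\tilde f\circ\phi$ and $h_\phi\circ\tilde f$ from $Y$ to $\D$
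both intertwine $\gamma$ with $\phi(\gamma)$ for all $\gamma\in\Pi$. Hence
the geodesic homotopy between them descends to $X$, and we have a
realization.

Conversely, let $\rho$ be a realization, and let $\phi\in\Ga_g^1$ have image
$\bar\phi\in\Ga_g$. Then $\rho(\bar\phi)$ preserves the kernel of
$\pi_1(X)\ra\Pi$ and induces the outer automorphism $\bar\phi$ of $\Pi$. So
it has a lift to $Y$ that conjugates each $\gamma\in\Pi$ to $\phi(\gamma)$.
This lift is unique since $\Pi$ has trivial center. By uniqueness, these
lifts form an action of $\Ga_g^1$ extending that of $\Pi$.
\end{proof}

\section{The action of $\Homeo^+(S^1)$ on spheres of staircases}

In this section we make $\Homeo^+(S^1)$ act on $S^{2k+1}$, and identify the
action of $\Mob$ on the complement of an invariant circle. The spheres will
be found inside
\[
E=\{u:\R\ra\R~|~u\text{ is $1$-Lipschitz and }u(t+\pi)=-u(t)\}.
\]
With the uniform norm, $E$ is a compact convex set. After adding the
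constant $\pi/2$ to each function it becomes the tight span of the circle;
see \cite{Ka,LM} for the metric geometry of this space.

For $u\in E$ put $x_u(t)=t-\pi/2-u(t)$ and $y_u(t)=t+\pi/2+u(t)$, and
consider the curve
\[
C_u=\{(x_u(t),y_u(t))~|~t\in\R\}\subset\R^2 .
\]
It is connected, it is totally ordered by the coordinatewise order of
$\R^2$, and it is mapped onto itself by $\tau(x,y)=(y,x+2\pi)$. Conversely,
every non-empty set $C$ with these three properties is $C_u$ for a unique
$u\in E$. Indeed $t=(x+y)/2$ is injective on $C$, and its image is all of
$\R$, being connected and invariant under translation by $\pi$. The function
$u(t)=(y-x-\pi)/2$ is $1$-Lipschitz since $C$ is totally ordered, and
$u(t+\pi)=-u(t)$ since $\tau C=C$.

Let $h\in\Homeo^+(S^1)$, and let $\tilde h:\R\ra\R$ be a lift of $h$ with
respect to $x\mapsto e^{ix}$. The map $\tilde h\times\tilde h$ preserves the
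order and commutes with $\tau$, and another choice of lift changes it by a
power of $\tau^2$. Therefore
\[
C_{hu}=(\tilde h\times\tilde h)(C_u)
\]
defines an action of $\Homeo^+(S^1)$ on $E$. Explicitly, $hu$ is determined
by the equations
\begin{equation}\label{formula}
(hu)\Big(\frac{\tilde h(x_u(t))+\tilde h(y_u(t))}2\Big)
=\frac{\tilde h(y_u(t))-\tilde h(x_u(t))-\pi}2,\qquad t\in\R.
\end{equation}
These pass to uniform limits and $E$ is compact, so the action is jointly
continuous. The rotation $r_\theta$ sends $u(t)$ to $u(t-\theta)$. Hence the
Fourier coefficients
\[
a_j(u)=\frac1{2\pi}\int_0^{2\pi}u(t)e^{ijt}\,dt
\]
satisfy $a_j(r_\theta u)=e^{ij\theta}a_j(u)$. They vanish for even $j$.

We call $u\in E$ a \emph{staircase} if it is piecewise linear with slopes
$\pm1$. The number of its corners in $\R/\pi\Z$ is odd, because
$u'(t+\pi)=-u'(t)$. Let $\Sigma_k$ be the set of staircases with at most
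$2k+1$ corners in $\R/\pi\Z$. In other words, $u\in\Sigma_k$ if $C_u$
consists of horizontal and vertical segments and has at most $2k+1$ corners
modulo $\tau$. The second description shows that \emph{$\Sigma_k$ is
invariant under $\Homeo^+(S^1)$}.

The set $\Sigma_0$ is the circle formed by the functions
$v_s(t)=\pi/2-\dist(t,s+2\pi\Z)$, and $a_1(v_s)=2e^{is}/\pi$. If $u\in E$
and $u(s)\geqslant\pi/2$, the Lipschitz condition forces $u=v_s$.
Consequently $|u|<\pi/2$ everywhere when $u\notin\Sigma_0$.

Our first lemma is proved by the classical argument from the Markov moment
problem \cite{KN}.

\begin{lem}\label{sphere}
Let $A=(a_1,a_3,\ldots,a_{2k+1}):E\ra\C^{k+1}$. Then $A$ does not vanish on
$\Sigma_k$, and $u\mapsto A(u)/|A(u)|$ is a homeomorphism from $\Sigma_k$ to
the unit sphere $S^{2k+1}$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the real span of $\cos jt$ and $\sin jt$ for
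$j=1,3,\ldots,2k+1$. The set $K=A(E)$ is compact and convex. It contains $0$
in its interior, since $E$ contains all small elements of $\mathcal P$. So
it suffices to show that $A$ maps $\Sigma_k$ homeomorphically onto
$\partial K$.

A point of $K$ lies on $\partial K$ exactly when it maximizes a non-zero
real linear functional. By integration by parts, the composites of these
functionals with $A$ are the maps
\[
u\mapsto\int_0^{2\pi}u'(t)P(t)\,dt,\qquad 0\ne P\in\mathcal P .
\]
This integral is at most $\int_0^{2\pi}|P|\,dt$, with equality if and only
if $u'=\sgn P$ almost everywhere. Exactly one element of $E$ has this
derivative, namely
\[
u_P(t)=-\frac12\int_t^{t+\pi}\sgn P(s)\,ds .
\]
Thus $A^{-1}(\partial K)$ is the set of all $u_P$, and $A$ is injective on
it. This set is compact, so $A$ maps it homeomorphically onto $\partial K$.

A non-zero $P\in\mathcal P$ has at most $2k+1$ zeros in $\R/\pi\Z$, so
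$u_P\in\Sigma_k$. Conversely, a staircase with corners
$t_1,\ldots,t_{2l+1}$, where $l\leqslant k$, equals $u_P$ for
$P=\pm\prod_i\sin(t-t_i)\in\mathcal P$. Hence
$A^{-1}(\partial K)=\Sigma_k$.
\end{proof}

Let $E_0=\{u\in E~|~a_1(u)=0\}$. This set is invariant under the rotation
group $\SO(2)$ and is disjoint from $\Sigma_0$. The next lemma assigns a
center in $\D$ to each element of $E-\Sigma_0$. The proof is a degree
argument of the kind used by Douady and Earle \cite{DE} for the barycenter
of a measure.

\begin{lem}\label{center}
The map $\Mob\times_{\SO(2)}E_0\ra E-\Sigma_0$, $[m,v]\mapsto mv$, is a
homeomorphism.
\end{lem}

\begin{proof}
For $z\in\D$ let $m_z(w)=(w+z)/(1+\bar zw)$, and for $u\in E-\Sigma_0$ put
\[
V_u(z)=a_1(m_z^{-1}u).
\]
Every element of $\Mob$ is uniquely of the form $m_zr_\theta$. We must
therefore show that $V_u$ has exactly one zero $c(u)\in\D$, and that $c$ is
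continuous. The inverse map is then
$u\mapsto[m_{c(u)},m_{c(u)}^{-1}u]$.

We first claim that setting $V_u(\xi)=2\xi/\pi$ for $\xi\in S^1$ gives a
continuous function on $(E-\Sigma_0)\times\overline\D$. Let
$u_i\ra u\notin\Sigma_0$, and let $z_i\in\D$ tend to $\xi=e^{is}$. The
intervals $I_t=[x_u(t),y_u(t)]$ have length $\pi+2u(t)$, strictly between
$0$ and $2\pi$. If each of them met $s+2\pi\Z$, the point of intersection
would be unique and locally constant in $t$. This is impossible, as
$x_u(t)\ra\infty$ when $t\ra\infty$. So some $I_t$ misses $s+2\pi\Z$, and
after changing $t$ by a multiple of $2\pi$ we have
$I_t\subset(s,s+2\pi)$. Suitable lifts of $m_{z_i}^{-1}$ converge to the
constant $s+\pi$, uniformly on compact subsets of $(s,s+2\pi)$. Hence the
curves of the functions $m_{z_i}^{-1}u_i$ contain points tending to
$(s+\pi,s+\pi)$. Every limit point $v$ of these functions thus has
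$v(s+\pi)=-\pi/2$, so $v=v_s$. It follows that
$V_{u_i}(z_i)\ra a_1(v_s)=2\xi/\pi$, which proves the claim.

Next let $v\in E_0$, and let $\eps>0$ be small. A lift of $m_\eps^{-1}$ is
$x\mapsto x+2\eps\sin x+O(\eps^2)$, with the error measured in the $C^1$
norm. We have $\sin x_v=-\cos(t-v)$ and $\sin y_v=\cos(t+v)$, where
$v=v(t)$. By (\ref{formula}), the function $m_\eps^{-1}v$ takes the value
$v^*$ at $t^*$, where
\[
t^*=t-2\eps\sin t\sin v+O(\eps^2),\qquad
v^*=v+2\eps\cos t\cos v+O(\eps^2).
\]
The error terms are $2\pi$-periodic Lipschitz functions of $t$, and they and
their derivatives are $O(\eps^2)$ uniformly in $v$. Changing variables,
using $a_1(v)=0$, and integrating by parts twice, we get
\begin{align*}
\operatorname{Re}V_v(\eps)
&=\frac1{2\pi}\int_0^{2\pi}v^*\,d(\sin t^*)\\
&=\frac\eps\pi\int_0^{2\pi}
\big(\cos^2t\cos v+v'\sin t\cos t\sin v\big)\,dt+O(\eps^2)\\
&=\frac\eps\pi\int_0^{2\pi}(3\cos^2t-1)\cos v\,dt+O(\eps^2).
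\end{align*}
Only frequencies $|j|\geqslant3$ occur in $v$, so Parseval's identity gives
\[
\int_0^{2\pi}v^2\,dt\leqslant\frac19\int_0^{2\pi}(v')^2\,dt
\leqslant\frac{2\pi}9 .
\]
Since $3\cos^2t-1\leqslant2$ and $0\leqslant1-\cos v\leqslant v^2/2$, we
obtain
\[
\int_0^{2\pi}(3\cos^2t-1)\cos v\,dt\geqslant\pi-\int_0^{2\pi}v^2\,dt
\geqslant\frac{7\pi}9 .
\]
So $\operatorname{Re}V_v(\eps)>0$ for all small $\eps>0$, uniformly in
$v\in E_0$. Now $V_v(\eps e^{i\theta})=e^{i\theta}V_{r_{-\theta}v}(\eps)$.
Hence $\operatorname{Re}(\bar wV_v(w))>0$ for all small $w\ne0$, and $0$ is
an isolated zero of $V_v$ of local degree $1$.

Finally let $z$ be any zero of $V_u$, and put $v=m_z^{-1}u\in E_0$. The
elements $m_{m_z(w)}$ and $m_zm_w$ agree at $0$, so they differ on the right
by a rotation depending continuously on $w$. Thus $V_u(m_z(w))$ is $V_v(w)$
times a continuous function of modulus one, and $z$ is an isolated zero of
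$V_u$ of local degree $1$. As $V_u$ has winding number $1$ on $S^1$, it has
exactly one zero. The graph of $c$ is closed in
$(E-\Sigma_0)\times\overline\D$ by the first claim, so $c$ is continuous.
\end{proof}

Let $T$ be the tangent bundle of $S_g$, regarded as a complex line bundle,
and let $T^j$ be its $j$-th tensor power.

\begin{thm}\label{action}
For all $g\geqslant2$ and $k\geqslant1$, there is a realization of $\Ga_g$
on the unit sphere bundle of
\[
T^3\oplus T^5\oplus\cdots\oplus T^{2k+1}.
\]
\end{thm}

\begin{proof}
Let $Y=\Sigma_k-\Sigma_0$. Since $\Sigma_k$ is invariant under $\Mob$,
Lemma~\ref{center} gives a $\Mob$-equivariant homeomorphism
\[
Y\cong\Mob\times_{\SO(2)}(\Sigma_k\cap E_0).
\]
Lemma~\ref{sphere} identifies $\Sigma_k\cap E_0$ with the unit sphere in
$0\times\C^k$, on which $\SO(2)$ acts linearly with weights
$3,5,\ldots,2k+1$. The representation of weight $1$ induces the tangent
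bundle of $\D=\Mob/\SO(2)$. Therefore $Y$, with its action of $\Pi$, is the
pull-back to $\D$ of the sphere bundle in the statement. The group
$\Homeo^+(S^1)$ acts on $Y$, so the action of $\Pi$ extends to $\Ga_g^1$ by
Theorem~\ref{nielsen}. Now apply Proposition~\ref{lift}.
\end{proof}

\begin{cor}\label{product}
For all $g\geqslant2$ and all odd $n\geqslant3$, there is a realization of
$\Ga_g$ on $S_g\times S^n$.
\end{cor}

\begin{proof}
Write $n=2k-1$. The vector bundle in Theorem~\ref{action} is oriented, has
real rank $2k\geqslant4$, and has $w_2=0$ since $T$ has even degree. An
oriented vector bundle of rank at least three over a surface is determined
by its rank and $w_2$, so this bundle is trivial.
\end{proof}

\begin{rem}
A staircase with three corners amounts to an unordered triple of points of
$S^1$. So for $k=1$ we obtain the quotient of the Cheeger--Gromov action by
the cyclic permutations of a triple. It is an action on the circle bundle
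with Euler number $3(2-2g)$.
\end{rem}

\section{The centralizers of elements of prime power order and their fixed
sets}

In this section we find a periodic element of $\Ga_g^1$ whose fixed points,
in an action on a manifold, are also fixed by a non-trivial element of
$\Pi$. The idea of combining the centralizers of two powers of a periodic
element, of coprime orders, is due to Chen and Salter \cite{CS} and is also
used in \cite{ACT}. In those papers the dimension is at most three and the
two powers have the same fixed set. This can fail for finite group actions
in higher dimensions, and we will instead compare fixed sets along a chain
of subgroups for each prime separately.

We begin with two results of Smith theory. Homology manifolds are understood
in the sense of \cite[Section V.16]{B2}. In both theorems $P$ is a finite
$p$-group acting by homeomorphisms on a $d$-dimensional manifold $Y$ without
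boundary.

\begin{thm}[{\cite[Sections V.16 and V.20]{B2}; see also
\cite[Section 4]{BV}}]\label{smith}
The components of $\Fix(P)$ are open in $\Fix(P)$, and each is an
$\F_p$-homology manifold of dimension at most $d$. If a non-empty closed
subset of a connected $\F_p$-homology manifold is an $\F_p$-homology
manifold of the same dimension, then it is the whole space.
\end{thm}

\begin{thm}[Floyd; see {\cite[Section III.7]{B1}}]\label{floyd}
In \v Cech cohomology,
\[
\dim H^*(\Fix(P),\F_p)\leqslant\dim H^*(Y,\F_p).
\]
\end{thm}

We now construct the periodic element. Fix integers $m\geqslant1$ and
$b\geqslant2$, put $M=6^m$, and assume that
\begin{equation}\label{genus}
g\geqslant M^2+2bM.
\end{equation}
Since $M$ and $M-1$ are coprime, we can write $g=r(M-1)+sM+2bM$ with
$r,s\geqslant0$. Take a cyclic $M$-fold cover of the sphere having $r+1$
branch points with monodromy $1$ and $r+1$ with monodromy $-1$. By the
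Riemann--Hurwitz formula it has genus $r(M-1)$. Let $*$ be a ramification
point. Choose a coordinate disc $|z|\leqslant2$ centered at $*$, and a
generator $\alpha$ of the deck group which acts there as the rotation by
$2\pi/M$. Attach $sM$ handles equivariantly outside this disc. Put
$\omega=e^{\pi i/M}$, and for each $j\in\Z/2M\Z$ replace a small disc around
$\omega^j$ by a surface $B_j$ of genus $b$ with one boundary component,
again equivariantly. The result is $S_g$, and $\alpha$ defines an element of
order $M$ in $\Ga_g^1$.

Let $e_j$ be the short arc of the unit circle from $B_j$ to $B_{j+1}$. Let
$U_j$ be a thin regular neighborhood of $B_j\cup e_j\cup B_{j+1}$, chosen so
that $\alpha(U_j)=U_{j+2}$. It has genus $2b$ and one boundary component,
and it misses $*$. Let $\Lambda_j\leqslant\Ga_g^1$ be the group of mapping
classes supported in $U_j$. It is a quotient of $\Ga_{2b,1}$, and so is
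perfect. The $M$ translates of $U_j$ under $\langle\alpha\rangle$ are
disjoint. Hence
\begin{equation}\label{commute}
[a\Lambda_ja^{-1},\,a'\Lambda_j(a')^{-1}]=1\qquad
\text{for distinct }a,a'\in\langle\alpha\rangle .
\end{equation}

\begin{lem}\label{push}
The subgroup $\Lambda$ generated by all the $\Lambda_j$ contains a
non-trivial element of $\Pi$.
\end{lem}

\begin{proof}
We treat the $B_j$ as marked points of the disc. For an arc $e$ joining two
of them, and missing $*$ and the others, let $c(e)$ be the boundary of a
regular neighborhood of the union of $e$ and the two surfaces at its ends.
The Dehn twist about $c(e_j)=\partial U_j$ lies in $\Lambda_j$.

The group $\Lambda_j$ also contains half twists of both senses interchanging
$B_j$ and $B_{j+1}$. Apply such half twists, for $j=2,3,\ldots,2M-1$ in
turn, to the arc $e_1$. Choose their senses so that the moving end of the
arc passes inside the unit circle. The result is an arc $e'$ which runs
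counterclockwise from $B_1$ to $B_0$ just inside the unit circle. Thus the
Dehn twists $t_c$ and $t_{c'}$ about $c=c(e_0)$ and $c'=c(e')$ both lie in
$\Lambda$.

The arcs $e_0$ and $e'$ cobound a disc which contains $*$ and none of the
other $B_j$. So $c$ and $c'$ are isotopic in $S_g$, and
$t_ct_{c'}^{-1}\in\Pi$ by (\ref{birman}). To see that this element is not
trivial, take a regular neighborhood of the union of that disc with $B_0$
and $B_1$, and remove $B_0$, $B_1$ and $*$. What remains is a four-holed
sphere $R$. Its fundamental group is free on loops $x_0,x_1,z$ around
$B_0,B_1,*$, in terms of which $c$ and $c'$ represent $x_0x_1$ and
$x_0z^{\pm1}x_1z^{\mp1}$. Hence $c$ and $c'$ are non-peripheral and are not
isotopic in $R$. The three boundary curves of $R$ cut off subsurfaces of
positive genus, so $c$ and $c'$ are not isotopic in $S_g-\{*\}$ either. It
follows that $t_c\ne t_{c'}$ in $\Ga_g^1$ (see \cite[Chapter 3]{FM} for the
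last two steps).
\end{proof}

\begin{thm}\label{fixed}
Let $Y$ be a $d$-dimensional manifold without boundary such that
$\dim H^*(Y,\F_p)<4b$ for $p=2$ and $p=3$. Let $m=d+2$, and let $g$ and
$\alpha$ be as above. In any action of $\Ga_g^1$ on $Y$ by homeomorphisms,
every point fixed by $\alpha$ is fixed by $\Lambda$, and hence by a
non-trivial element of $\Pi$.
\end{thm}

\begin{proof}
Suppose that $\alpha y=y$, and fix an index $j$. Let $p\in\{2,3\}$. For
$1\leqslant i\leqslant m$, let $P_i$ be the subgroup of order $p^i$ in
$\langle\alpha\rangle$, and let $F_i$ be the component of $\Fix(P_i)$
containing $y$. These are $d+2$ closed connected homology manifolds with
\[
F_1\supseteq F_2\supseteq\cdots\supseteq F_m ,
\]
and their dimensions lie between $0$ and $d$. Two of them have the same
dimension, so by Theorem~\ref{smith} there is an $i$ with $F_i=F_{i+1}$.
Call this set $F$. A generator $\beta$ of $P_{i+1}$ fixes $F$ pointwise.

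By (\ref{commute}), the formula
\[
\Delta_p(\lambda)=\prod_{a\in P_i}a\lambda a^{-1}
\]
defines a homomorphism from $\Lambda_j$ to the centralizer of $P_i$. So
$\Delta_p(\Lambda_j)$ permutes the components of $\Fix(P_i)$. There are
fewer than $4b$ of these by Theorem~\ref{floyd}. The permutation
representation is then trivial by Theorem~\ref{known}(2) with $h=2b$. In
particular $\Delta_p(\Lambda_j)$ preserves $F$.

Let $\lambda,\mu\in\Lambda_j$. The elements $\Delta_p(\lambda)$ and
$\beta\Delta_p(\lambda)\beta^{-1}$ have the same restriction to $F$. The
second of them commutes with $\Delta_p(\mu)$ by (\ref{commute}), because the
cosets $\beta P_i$ and $P_i$ are disjoint. Hence $\Delta_p(\Lambda_j)$ acts
on $F$ through an abelian group. As $\Lambda_j$ is perfect, this action is
trivial.

We have shown that $\Delta_2(\Lambda_j)$ and $\Delta_3(\Lambda_j)$ both fix
$y$. The subgroups of $\langle\alpha\rangle$ used to define $\Delta_2$ and
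$\Delta_3$ have only the identity in common. So (\ref{commute}) gives
\[
[\Delta_2(\lambda),\Delta_3(\mu)]=[\lambda,\mu]\qquad
\text{for all }\lambda,\mu\in\Lambda_j .
\]
These commutators generate $\Lambda_j$, which therefore fixes $y$. This
holds for every $j$, and Lemma~\ref{push} completes the proof.
\end{proof}

\section{The realization problem for sphere bundles}

In view of Theorem~\ref{fixed} and Proposition~\ref{lift}, a realization is
impossible as soon as $\alpha$ is forced to have a fixed point on $Y$. We
obtain one from the Lefschetz theorem.

\begin{thm}\label{euler}
Let $N$ be a closed connected $n$-manifold with $\chi(N)\ne0$. Choose
$b\geqslant2$ such that $\dim H^*(N,\F_p)<4b$ for $p=2,3$, and put
$M=6^{n+4}$. If $g\geqslant M^2+2bM$, then no bundle over $S_g$ with fibre
$N$ admits a realization of $\Ga_g$.
\end{thm}

\begin{proof}
Suppose that there is a realization. By Proposition~\ref{lift}, the free
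action of $\Pi$ on $Y\cong\D\times N$ extends to $\Ga_g^1$. Let
$\overline Y=Y\cup S^1$ be obtained from $\overline\D\times N$ by collapsing
$\{\xi\}\times N$ to a point for each $\xi\in S^1$. This is the join of
$S^1$ and $N$, that is, the double suspension of $N$. It is a compact ANR
with the same Euler characteristic and the same total rational Betti number
as $N$.

For $\phi\in\Ga_g^1$, the hyperbolic distance between $\tilde f(\phi y)$ and
$h_\phi(\tilde f(y))$ is a continuous $\Pi$-invariant function of $y\in Y$,
and so it is bounded. A sequence $y_i$ in $Y$ converges to $\xi\in S^1$
exactly when $\tilde f(y_i)\ra\xi$. In that case
$\phi y_i\ra\partial\phi(\xi)$ by Theorem~\ref{nielsen}. Thus the action
extends to an action on $\overline Y$ by homeomorphisms, in which $\phi$
acts on $S^1$ as $\partial\phi$.

We have $\dim H_*(\overline Y,\Q)<4b<2g$. By Theorem~\ref{known}(2), the
group $\Ga_g^1$ acts trivially on this homology. The element $\alpha$ of
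Section 4, with $m=n+4$, therefore has Lefschetz number $\chi(N)\ne0$, and
fixes a point of $\overline Y$. This point is not on $S^1$, because
$\partial\alpha$ is a non-trivial orientation preserving homeomorphism of
the circle of finite order. So it lies in $Y$. By Theorem~\ref{fixed} with
$d=n+2$, it is fixed by a non-trivial element of $\Pi$. This contradicts the
freeness of the action of $\Pi$.
\end{proof}

By a linear $S^n$-bundle we mean the unit sphere bundle of a real vector
bundle of rank $n+1$. For $n\geqslant2$ the non-trivial ones are excluded by
their characteristic classes. The argument is an analogue of the
divisibility condition of \cite{CT}.

\begin{lem}\label{twisted}
Let $g\geqslant6$ and $n\geqslant2$. If a linear $S^n$-bundle $X\ra S_g$
admits a realization of $\Ga_g$, then it is trivial.
\end{lem}

\begin{proof}
The Borel construction for the action of $\Ga_g^1$ on $Y\simeq S^n$ is a
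spherical fibration over $B\Ga_g^1$. Its restriction to $B\Pi=S_g$ is
$\D\times_\Pi Y\ra S_g$, and $y\mapsto(\tilde f(y),y)$ induces a fibre
homotopy equivalence from $X$ to this restriction. Hence the
Stiefel--Whitney classes $w_1$ and $w_2$ of $X$ are restricted from
$\Ga_g^1$. As $\Ga_g^1$ is perfect, $w_1=0$.

Since $\Ga_{g,1}$ is perfect, the Gysin sequence of the central extension
$\Ga_{g,1}\ra\Ga_g^1$ contains
\[
H_2(\Ga_{g,1},\Z)\ra H_2(\Ga_g^1,\Z)\stackrel{e}{\ra}\Z\ra0,
\]
where $e$ is evaluation of the Euler class. By Theorem~\ref{known}(3), the
projection to $\Ga_g$ and $e$ together give an isomorphism
$H_2(\Ga_g^1,\Z)\cong H_2(\Ga_g,\Z)\oplus\Z$. The fundamental class of $\Pi$
corresponds to $(0,\pm(2g-2))$, which is divisible by $2$. Hence $w_2=0$. A
vector bundle of rank at least three over a surface with $w_1=w_2=0$ is
trivial.
\end{proof}

We can now state the classification.

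\begin{thm}\label{main}
Let $n\geqslant2$. Assume that $g\geqslant6$ if $n$ is odd, and that
$g\geqslant6^{n+4}(6^{n+4}+4)$ if $n$ is even. A linear $S^n$-bundle over
$S_g$ admits a realization of $\Ga_g$ if and only if $n$ is odd and the
bundle is trivial.
\end{thm}

\begin{proof}
For odd $n$, combine Corollary~\ref{product} with Lemma~\ref{twisted}. For
even $n$, apply Theorem~\ref{euler} with $N=S^n$ and $b=2$.
\end{proof}

We finish with some further instances of these results.

\begin{rem}
If $N$ is a product of spheres of dimension at least two and $g$ is large in
terms of $N$, then $\Ga_g$ is realized on $S_g\times N$ if and only if
$\chi(N)=0$. Indeed, if $\chi(N)=0$ then some factor has odd dimension, and
we may use Corollary~\ref{product} together with the trivial action on the
other factors. The converse is Theorem~\ref{euler}. For example, there are
realizations on
\[
S_g\times S^3,\qquad S_g\times S^5,\qquad S_g\times S^2\times S^3
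\]
for every $g\geqslant2$, while for large $g$ there are none on
\[
S_g\times S^2,\qquad S_g\times S^4,\qquad S_g\times S^2\times S^2 .
\]
\end{rem}

\end{document}
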